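\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\Fpbar{\overline{\FF}_p}
\DeclareMathOperator{\supp}{supp}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Local Recurrences and $p$-adic Algebraic Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Kedlaya's description, by generalized power series
in $p$, of the completed algebraic closure of the Witt ring of an
algebraically closed field of characteristic $p$. The proof tests a series
near one exponent at a time, and assumes no description of the algebraic
closure in characteristic $p$.
\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$, and let
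$C$ be the $p$-adic completion of the integral closure of $W(K)$ in an
algebraic closure of its fraction field. In \cite{ked2}, Kedlaya showed that
$C$ is a quotient of $W(\overline{K[[t]]})$, and went on to describe the
series $\sum [x_i]p^i$ lying in $C$ by a condition on their supports and a
``twist-recurrence'' condition on their coefficients. The purpose of this
paper is to give a simpler proof of these results.

The second result needs a qualification. It rests on the description of
$\overline{K[[t]]}$ in \cite{ked1}, which Salom\~ao and Santos found to be
false unless $K=\Fpbar$. Kedlaya repaired both papers in \cite{ked4}, using a
semilinear version of finite automata; the corrected $p$-adic statement is
\cite[Theorem~13.4]{ked4}. (For $K=\Fpbar$ it has recently been formalized;
see \cite{wy}.) We prove the original description for $K=\Fpbar$, show that
it fails for every other $K$, and show that it becomes true for all $K$ once
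two quantifiers are interchanged.

Our approach is to replace the conditions on base $p$ expansions of
exponents by a local one: just to the left of each real number, the
coefficients should satisfy some twist-recurrence relation. That algebraic
series have this property follows by looking at the first point where it
fails. The converse, which we prove directly with Witt vector coefficients,
is an induction on truncations, and it yields the support condition as a
by-product. We never have to show that the series in question form a ring,
which is the hardest step in \cite{ked2}. Nor do we use ramification theory,
Artin--Schreier towers, or the descriptions of $\overline{K[[t]]}$ in
\cite{ked1,ked3,ked4}. Beyond textbook facts on Witt vectors and complete
fields, we quote only the construction of the ambient fields.

That construction is recalled in Section~\ref{sec:def}. The local condition
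is studied in Section~\ref{sec:twi}, and the main theorems are stated and
proved in Section~\ref{sec:main}.

\section{Generalized power series} \label{sec:def}

Series with well-ordered support go back to Hahn \cite{hahn}. Their $p$-adic
counterparts were constructed by Poonen \cite{poonen}, following work of
Lampert \cite{lampert}. We collect here what we need about both.

For a ring $R$ and $G=\QQ$ or $\RR$, let $R((t^G))$ be the ring of series
$x=\sum_{i\in G}x_it^i$ whose support $\supp x=\{i:x_i\neq0\}$ is
well-ordered, and let $R[[t^G]]$ be the subring supported in $[0,\infty)$. We
put $v(x)=\min\supp x$, and $x_i=0$ for real $i\notin G$. The
\emph{truncations} of $x$ are the series $x_{<s}=\sum_{i<s}x_it^i$ for
$s\in\RR$. Write $H=K((t^\QQ))$ and $H^+=K[[t^\QQ]]$. For $x\in H$ put
\[
\tilde x=\sum_i[x_i]t^i\in W(K)((t^\QQ)),
\]
where brackets denote Teichm\"uller lifts. A series $\sum c_it^i$ over $W(K)$
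is \emph{null} if $\sum_{n\in\ZZ}c_{i+n}p^n=0$ for every $i$.

\begin{prop}[\cite{maclane,poonen}] \label{ambient}
The field $H$ is algebraically closed. The null series form an ideal of
$W(K)((t^\QQ))$, and the quotient $\Omega$ is an algebraically closed field.
Each element of $\Omega$ is the class $\Theta(x)=\sum[x_i]p^i$ of $\tilde x$
for a unique $x\in H$. The formula $v(\Theta(x))=v(x)$ defines a valuation
for which $\Omega$ is complete, and its valuation ring $\OO=W(K)[[p^\QQ]]$ is
the image of $W(K)[[t^\QQ]]$.
\end{prop}

Let $L$ be the algebraic closure of $K((t))$ in $H$, and let $A=L\cap H^+$.
Thus $A=\overline{K[[t]]}$ is the integral closure of $K[[t]]$ in $H$.
Likewise let $\overline{W(K)}$ be the integral closure of $W(K)$ in $\Omega$,
and identify $C$ with its topological closure in $\OO$.

In a null series supported in $[0,\infty)$, the coefficients $c_i$ with $i<1$
are divisible by $p$. Hence reduction modulo $(p,t)$ induces a ring
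homomorphism
\[
\rho:\OO\to H^+/tH^+,\qquad \Theta(x)\mapsto x\bmod t,
\]
with kernel $p\OO$.

The ring $\Lambda=\varprojlim_N W_N(K)((t^\QQ))$ consists of the series over
$W(K)$ whose reduction modulo each $p^N$ has well-ordered support. It is
$p$-adically complete and $p$-torsion-free, and $\Lambda/p\Lambda=H$ is
perfect. It is therefore canonically isomorphic to $W(H)$
\cite[Chapter~II]{serre}. Under this identification $t^i=[t^i]$, since $t^i$
has roots of all $p$-power orders, and the Frobenius is
\[
\varphi\Big(\sum c_it^i\Big)=\sum\sigma(c_i)t^{pi},
\]
where $\sigma$ is the Frobenius of $W(K)$. The series supported in
$[0,\infty)$ form the subring $\Lambda^+=W(H^+)$. The map
$W(K)[[t^\QQ]]\to\OO$ extends by $p$-adic continuity to a homomorphism
$\pi:\Lambda^+\to\OO$, and $\rho\circ\pi$ is reduction modulo $(p,t)$.

The subring $W(L)$ of $\Lambda$ is stable under $\varphi$, and contains $W(K)$
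and all the $t^i$. By looking at Witt components one sees that
\begin{equation} \label{witt}
\begin{gathered}
W(L)\cap\Lambda^+=W(A),\qquad W(L)\cap p^N\Lambda=p^NW(L),\\
\textstyle\bigcap_N\,(W(L)+p^N\Lambda)=W(L).
\end{gathered}
\end{equation}

Finally, for integers $a\geq1$ and $b\geq0$, let $S_{a,b}$ be the set of
numbers $(m-\theta)/a$, where $m\in\ZZ$ and $\theta\in[0,1)$ has a terminating
base $p$ expansion with digit sum at most $b$. Since carrying does not
increase digit sums, we get the same set by letting $\theta$ run over sums of
$b$ elements of the compact set $\{0,p^{-1},p^{-2},\dots\}$. Hence $S_{a,b}$
is closed in $\RR$, and $S_{a,b}\subseteq S_{ac,bc}$ for all integers
$c\geq 1$. In particular, the property of lying in some $S_{a,b}$ is preserved
by finite unions and by rational translations.

\section{Twist-recurrence at a point} \label{sec:twi}

Let $F$ be the map $y\mapsto y^p$ on $K((t^\RR))$. The operators
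$D=d_0+d_1F+\cdots+d_kF^k$ with $d_e\in K$ form a ring without zero divisors,
in which $Fd=d^pF$. Call a series \emph{negligible} if its support misses
$[-\varepsilon,0)$ for some $\varepsilon>0$. The negligible series form a
$K$-vector space which is stable under $F$ and $F^{-1}$.

We say that $x$ is \emph{twist-recurrent at} $r\in\RR$ if $D(t^{-r}x)$ is
negligible for some $D\neq0$. In terms of coefficients, this says that for
some $\varepsilon>0$,
\begin{equation} \label{local}
\sum_{e=0}^k d_e\,(x_{r-z/p^e})^{p^e}=0\qquad(0<z\leq\varepsilon).
\end{equation}
After cancelling a power of $F$ on the left of $D$ and rescaling, we may
always assume that $d_0\neq0$ and $d_k=1$. Relations of this shape were
introduced in \cite{ked1}; the difference is that here $D$ and $\varepsilon$
are chosen separately for each $r$. We say that $x$ is \emph{locally
twist-recurrent} if it is twist-recurrent at every $r\in\RR$.

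The condition at $r$ involves only the coefficients just to the left of $r$.
It holds with $D=1$ unless $r$ is the limit of a strictly increasing sequence
in $\supp x$. In particular, truncations of locally twist-recurrent series
are locally twist-recurrent.

\begin{lemma} \label{space}
The series in $K((t^\RR))$ which are twist-recurrent at $0$ form a $K$-vector
space $V$ stable under $F$. If $D\neq0$ and $Dy\in V$, then $y\in V$.
\end{lemma}
\begin{proof}
If $Dy$ is negligible, then so is $F^nDy$ for each $n\geq0$. Thus $y\in V$ if
and only if $y,Fy,F^2y,\dots$ span a finite-dimensional space modulo
negligible series. This gives the first assertion. For the second, note that
$D'D\neq0$ whenever $D'\neq0$.
\end{proof}

The next proof starts from Ore's observation that an algebraic element
satisfies an additive equation. Additive equations have been applied to
generalized power series before, notably in \cite{ked3} and by Lisinski
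\cite{lisinski}, who bounds supports by comparing the same quantities
$v(a_e)+p^er$ that appear below.

\begin{prop} \label{necessary}
Every element of $L$ is locally twist-recurrent.
\end{prop}
\begin{proof}
Suppose that $x\in L$ is not. The limits of strictly increasing sequences in
$\supp x$ form a well-ordered set, because a decreasing sequence of such
limits could be interlaced with a decreasing sequence in $\supp x$. So there
is a least $r$ at which $x$ is not twist-recurrent. Put $y=t^{-r}x$. Then
$y\notin V$, but $t^\delta y\in V$ for all $\delta>0$. Applying powers of $F$,
we get
\begin{equation} \label{earlier}
t^\delta y^{p^e}\in V\qquad(\delta>0,\ e\geq0).
\end{equation}

As $x$ is algebraic, there is a relation $\sum_{e=0}^k a_ex^{p^e}=0$ with
$a_e\in K((t))$ not all zero. Put $s=\min_e(v(a_e)+p^er)$ and
$b_e=t^{p^er-s}a_e$, so that
\[
\sum_e b_ey^{p^e}=0,\qquad \min_e v(b_e)=0.
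\]
Let $d_e$ be the constant term of $b_e$; these are not all zero. Since $b_e$
is supported on a translate of $\ZZ$, we can write $b_e-d_e$ as a finite sum
of monomials with positive exponents, plus a series of such large valuation
that its product with $y^{p^e}$ is negligible. By \eqref{earlier},
$(b_e-d_e)y^{p^e}\in V$ for each $e$. Hence $\sum_e d_ey^{p^e}\in V$, and
Lemma~\ref{space} gives $y\in V$, a contradiction.
\end{proof}

For the converse we must lift recurrences to $W_N(K)$. The congruence for
Teichm\"uller lifts which does this is also the key to
\cite[Lemma~3]{ked2}.

\begin{lemma} \label{lift}
Let $y\in H$ be twist-recurrent at $0$, and let $N\geq1$. There exist
$\varepsilon>0$ and an operator
$\Delta=\varphi^n+u_{n-1}\varphi^{n-1}+\cdots+u_0$, with $u_e\in W(K)$, such
that the coefficient of $t^i$ in $\Delta\tilde y$ is divisible by $p^N$ for
$-\varepsilon\leq i<0$.
\end{lemma}
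\begin{proof}
Choose a monic $D$, of degree $k$ in $F$, such that the support of $Dy$ misses
$[-\varepsilon,0)$. For $i\in[-\varepsilon,0)$, let $g_e(i)$ be the
coefficient of $t^i$ in $y^{p^e}$; then $[g_e(i)]$ is the coefficient of $t^i$
in $\varphi^e\tilde y$. The support of each $F^nDy$ also misses
$[-\varepsilon,0)$, so every function $g_e$ is a linear combination
$\sum_{j<k}\lambda_jg_j$ with $\lambda_j\in K$. Put $q=p^N$. Elements congruent
modulo $p$ have $q$-th powers congruent modulo $p^N$, so
\[
[g_e]=[g_e^{1/q}]^q\equiv
\Big(\sum_{j<k}[\lambda_j^{1/q}]\,[g_j^{1/q}]\Big)^q\pmod{p^N}.
\]
Thus modulo $p^N$, all the functions $[g_e]$ lie in the $W_N(K)$-module
generated by the finitely many monomials of degree $q$ in the functions
$[g_j^{1/q}]$, $j<k$. This module is noetherian, so some $[g_n]$ is congruent
to a linear combination of $[g_0],\dots,[g_{n-1}]$.
\end{proof}

\begin{prop} \label{sufficient}
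Let $x\in H$ be locally twist-recurrent with bounded support. Then:
\begin{enumerate}
\item[(a)] $\supp x\subseteq S_{a,b}$ for some $a,b$;
\item[(b)] $\tilde x\in W(L)$, and in particular $x\in L$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on the order type of $\supp x$. Both conclusions hold for
monomials and for $0$. They are preserved by multiplication by rational
powers of $t$, and by adding two series with disjoint supports. So if
$\supp x$ has a largest element, we are done by removing it. Otherwise let $r$
be the supremum of $\supp x$. By induction, (a) and (b) hold for $x_{<s}$
whenever $s<r$.

Take a relation \eqref{local} at $r$ with $d_k=1$, and put
$\delta=\varepsilon/p^k$. If its last term is nonzero, so is an earlier one.
That is,
\begin{equation} \label{jump}
i\in\supp x,\ \ i\geq r-\delta\quad\Longrightarrow\quad
r-p^c(r-i)\in\supp x\ \text{ for some integer }c\geq1.
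\end{equation}
Such $i$ exist, and $\supp x\subset\QQ$, so $r$ is rational. Replacing $x$ by
$t^{-r}x$, we may assume that $r=0$.

(a) By repeated use of \eqref{jump}, each $i\in\supp x$ has the form
$p^{-n}i'$ with $n\geq0$ and $i'\in\supp x_{<-\delta}$. By induction the latter
support lies in some $S_{a,b}$. The numbers $-ai'$ are positive and bounded,
so the digit sums of their whole base $p$ expansions are bounded by some $b'$.
Dividing by $p^n$ does not change a digit sum, so $\supp x\subseteq S_{a,b'}$.

(b) Fix $N$, and take $\Delta=\sum u_e\varphi^e$ and a new $\varepsilon$ from
Lemma~\ref{lift}. The series $\Delta\tilde x$ has only negative exponents, so
modulo $p^N$ it is congruent to
\[
(\Delta\tilde x)_{<-\varepsilon}
=\sum_e u_e\,\varphi^e\big(\tilde x_{<-\varepsilon/p^e}\big),
\]
which lies in $W(L)$ by induction. Thus $\Delta\tilde x\in W(L)+p^N\Lambda$.

Suppose we have written $\tilde x=w+p^jX$ with $w\in W(L)$, $X\in\Lambda$ and
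$j<N$, as we certainly can for $j=0$. Then $p^j\Delta X\in W(L)+p^N\Lambda$, so
$\Delta X\in W(L)+p\Lambda$ by \eqref{witt}. The reduction of $X$ modulo $p$ is
therefore a root of a monic polynomial over $L$, and so lies in $L$. Hence
$\tilde x\in W(L)+p^{j+1}\Lambda$. We conclude that
$\tilde x\in W(L)+p^N\Lambda$ for every $N$, and \eqref{witt} gives
$\tilde x\in W(L)$.
\end{proof}

\section{Completed algebraic closures} \label{sec:main}

We begin with the comparison between the two characteristics, which is
\cite[Theorem~1]{ked2}. In place of the matching of Newton polygons used
there, we use two devices now familiar from tilting. The second step below is
the standard proof that a perfectoid field with algebraically closed tilt is
algebraically closed (see \cite[Proposition~3.8]{scholze}). The third step
improves a congruence by raising it to a $p$-power, as in Fontaine's
construction of the tilt.

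\begin{theorem} \label{reduce}
We have $\pi(W(A))=C$. Consequently $\rho$ induces an isomorphism
$C/pC\cong A/tA$.
\end{theorem}
\begin{proof}
Put $R=\pi(W(A))$; then $\rho(R)=A/tA$. We first check that
\begin{equation} \label{divide}
\xi\in R,\quad s\in\QQ,\quad 0\leq s\leq v(\xi)
\quad\Longrightarrow\quad p^{-s}\xi\in R.
\end{equation}
It suffices to treat $s\leq1$. Write $\xi=\pi([\alpha]+pw)$ with $\alpha\in A$
and $w\in W(A)$. Applying $\rho$ shows that $v(\alpha)\geq s$, so
$\xi=p^s\pi([t^{-s}\alpha]+t^{1-s}w)$, as required. If $v(\xi)=0$, then
$\alpha$ is a unit of $A$, so $[\alpha]+pw$ is a unit of $W(A)$ and $\xi$ is a
unit of $R$. By \eqref{divide}, any limit of elements of $R$ has the form
$\sum p^n\pi(w_n)=\pi(\sum p^nw_n)$ with $w_n\in W(A)$, so $R$ is closed. Thus
$E=R[1/p]$ is a complete subfield of $\Omega$ with valuation ring $R$.

Next we show that $E$ is algebraically closed, which implies $C\subseteq R$.
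Suppose that $z\in\Omega$ has finite degree $n>1$ over $E$, and let $Q$ be the
minimal polynomial of $u=p^{-v(z)}z$. As $E$ is complete, conjugate elements
have equal valuations, so $Q\in R[X]$. Lift $\rho(Q)$ to a monic polynomial
over $A$, choose a root $\alpha\in A$, and put $\eta=\pi([\alpha])$. Then
$n\,v(\eta-u)=v(Q(\eta))\geq1$. So $z-p^{v(z)}\eta$, which again has degree
$n$, has valuation at least $v(z)+1/n$. Repeating this exhibits $z$ as a limit
of elements of $E$, a contradiction.

Finally, let $\alpha\in A$ be a root of a monic polynomial of degree $n$ over
$K[[t]]$, and let $q\geq n$ be a power of $p$. Then $\alpha^{1/q}$ is a root of
a monic polynomial $P$ of degree $n$ over $K[[t^{1/q}]]$. Choose a monic $Q$ of
degree $n$ over $W(K)[p^{1/q}]$ with $\rho(Q)=P\bmod t$, and put
$\eta=\pi([\alpha^{1/q}])$. Since $v(Q(\eta))\geq1$, some root
$z\in\overline{W(K)}$ of $Q$ satisfies $v(z-\eta)\geq1/n\geq1/q$. Hence
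$\rho(z^q)=\rho(\eta^q)=\alpha\bmod t$. Together with \eqref{divide}, this
shows that $R=\overline{W(K)}+pR$. Iterating, we get $R\subseteq C$.
\end{proof}

We can now say which series lie in $C$.

\begin{theorem} \label{main}
For $x\in K[[t^\QQ]]$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\sum[x_i]p^i\in C$;
\item[(ii)] $x$ is locally twist-recurrent;
\item[(iii)] every truncation of $x$ is algebraic over $K((t))$.
\end{enumerate}
When they hold, each truncation of $x$ is supported on some $S_{a,b}$.
\end{theorem}
\begin{proof}
Propositions~\ref{necessary} and~\ref{sufficient} give the equivalence of (ii)
and (iii), as well as the last assertion. If (ii) holds, then
$\tilde x_{<n}\in W(L)\cap\Lambda^+=W(A)$ for all $n$ by
Proposition~\ref{sufficient}. So $\Theta(x_{<n})\in C$ by
Theorem~\ref{reduce}, and (i) follows on letting $n\to\infty$.

Assuming (i), we show by induction on $n\geq0$ that $x_{<n}$ is locally
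twist-recurrent; the case $n=0$ is trivial. Given this for $n$, we have just
seen that $\Theta(x_{<n})\in C$. By \eqref{divide},
\[
\Theta\big(t^{-n}(x-x_{<n})\big)=p^{-n}\big(\Theta(x)-\Theta(x_{<n})\big)\in C.
\]
By Theorem~\ref{reduce}, there is $\alpha\in A$ such that $x$ and $t^n\alpha$
have the same coefficients on $[n,n+1)$. By Proposition~\ref{necessary}, $x$ is
then twist-recurrent at each $r\in(n,n+1]$, which completes the induction.
\end{proof}

Since truncations of algebraic series are algebraic (by
Propositions~\ref{necessary} and~\ref{sufficient}), condition (iii) says that
$x$ is a $t$-adic limit of elements of $A$. So $\Theta$ carries the completion
of $A$ onto $C$, and any description of the former applies to the latter. This
is the form of the corrected theorem recalled in \cite[\S2]{wy}.

It remains to translate (ii) into the language of \cite{ked2}. For a finite
word $w=b_1\cdots b_j$ in the digits $0,\dots,p-1$, write
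$0.w=\sum b_ip^{-i}$, and let $0^n$ denote a string of $n$ zeros. Given $x$ and
integers $a\geq1$ and $m$, put $f_m(w)=x_{(m-0.w)/a}$. We consider the
sequences
\begin{equation} \label{seq}
c_n=f_m(w\,0^{n+l}\,w')\qquad(n\geq0)
\end{equation}
and relations
\begin{equation} \label{twist}
d_0c_n+d_1c_{n+1}^p+\cdots+d_kc_{n+k}^{p^k}=0\qquad(n\geq0)
\end{equation}
with $d_e\in K$, $d_0\neq0$ and $d_k=1$. Let $B$ be the set of $\Theta(x)$,
$x\in H^+$, such that for each integer $h\geq0$ there are $a,b$ with the
following properties.
\begin{enumerate}
\item $x$ is supported on $S_{a,b}\cup(h,\infty)$.
\item For each integer $m$ with $0\leq m\leq ah$, there are $l\geq0$ and a
relation \eqref{twist} which holds for the sequences \eqref{seq}, for all words
$w$ and $w'$.
\end{enumerate}
This is the set which \cite[Theorem~3]{ked2} asserts to be $C$. (We have
corrected the sign of $l$ and made the range of $m$ explicit.) Define $B'$ in
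the same way, but allow $l$ and the relation to depend on the prefix $w$. They
must still be independent of $w'$.

\begin{theorem} \label{digits}
The image $C$ of $W(\overline{K[[t]]})$ in $W(K)[[p^\QQ]]$ has the following
descriptions.
\begin{enumerate}
\item[(a)] For every $K$, we have $C=B'$.
\item[(b)] If $K=\Fpbar$, then $C=B$. In this case condition~2 may be replaced
by the condition that for some $l$, the sequences \eqref{seq} have a common
period.
\item[(c)] If $K\neq\Fpbar$, then $B$ is a proper subset of $C$.
\end{enumerate}
In (a) and (b), an element of $C$ satisfies the relevant form of condition~2
for every pair $a,b$ for which it satisfies condition~1.
\end{theorem}
\begin{proof}
(a) If $w$ has length $j$ and $r=(m-0.w)/a$, then in \eqref{seq} we have
\begin{equation} \label{dictionary}
c_{n+e}=x_{r-z/p^e},\qquad\text{where }z=p^{-j-l-n}(0.w')/a.
\end{equation}
Suppose that $\Theta(x)\in C$. Theorem~\ref{main} gives condition~1, and a
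relation \eqref{local} at $r$. If $\gamma=D(x_r)$ is nonzero, replace $D$ by
$(F-\gamma^{p-1})D$; then \eqref{local} holds for $z=0$ as well. By
\eqref{dictionary}, we obtain \eqref{twist} for all $w'$ as soon as
$p^{-j-l}/a\leq\varepsilon$.

Conversely, suppose that $\Theta(x)\in B'$, and let $r$ be the limit of a
strictly increasing sequence in $\supp x$. Choose $h\geq r$ and corresponding
$a,b$. Since $S_{a,b}$ is closed, $r=(m-0.w)/a$ for some $m$ with
$0\leq m\leq ah$ and some word $w$, say of length $j$. Take $l$ and the
relation belonging to $m$ and $w$, and let $0<z<p^{-j-l}/a$. If
$az\in\ZZ[1/p]$, the equation in \eqref{local} is \eqref{twist} with $n=0$, by
\eqref{dictionary}. Otherwise all of its terms vanish, by condition~1. So $x$
is locally twist-recurrent, and $\Theta(x)\in C$.

(b) Clearly $B\subseteq B'$. Given $\Theta(x)\in C$, fix $h,a,b$ satisfying
condition~1, and fix $m$ with $0\leq m\leq ah$. Put $f=f_m$ and
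$f^w(w')=f(ww')$. As in the Myhill--Nerode theorem, the point is that there are
only finitely many functions $f^w$.

Fix $w$, and let $D=\sum d_eF^e$ give the relation provided for $w$ by (a). As
an additive polynomial, $D$ has $p^k$ distinct roots, all lying in some
$\FF_{p^N}$. The remainder of $F^N-1$ on right division by $D$ has smaller
degree than $D$ and kills these roots, so $F^N-1=D'D$ for some $D'$. Letting
$F$ act on sequences by $(Fc)_n=c_{n+1}^p$, we deduce that
\[
\big(f^{w0^{n+N}}\big)^{p^N}=f^{w0^n}\qquad(n\geq l).
\]
Call two functions \emph{conjugate} if one is the $p^e$-th power of the other
for some $e\in\ZZ$. We have shown that for each $w$, the functions $f^{w0^n}$
fall into finitely many conjugacy classes. Moreover, the class of $f^w$
determines that of $f^{ww'}$. By induction on $c$, the functions $f^w$ for
which $w$ has $c$ nonzero digits fall into finitely many classes. For $c>b$
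they vanish, so there are finitely many classes in all. Evaluating at the empty
word shows that the values of $f$ lie in finitely many Frobenius orbits, hence
in a finite field $\FF_q$. Each class is therefore finite, and so is the set of
all $f^w$.

The map $f^w\mapsto f^{w0}$ of this finite set to itself has eventually
periodic iterates. So there are $l\geq0$ and $N\geq1$ with
$f^{w0^{l+N}}=f^{w0^l}$ for all $w$; that is, all the sequences \eqref{seq} have
period $N$. Conversely, this periodicity lets us shorten any word with at most
$b$ nonzero digits to bounded length without changing the value of $f$, so it
forces the values of $f$ into some $\FF_q$. Replacing $N$ by a multiple of
$[\FF_q:\FF_p]$, we get the single relation $c_{n+N}^{p^N}-c_n=0$ for all $w$
and $w'$. This proves (b).

(c) We use a variant of the example in \cite[\S2]{ked4}. Let $\lambda\in K$ be
transcendental over $\FF_p$, and put
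\[
u=\sum_{\nu>0}t^{-p^{-\nu}},\qquad
y=\sum_{0<\mu<\nu}\lambda^{p^{-\mu}}t^{-p^{-\mu}-p^{-\nu}},\qquad x=ty.
\]
Then $u^p-u=t^{-1}$ and $y^p-y=\lambda t^{-1}u$. So $x\in A$, and
$\Theta(x)\in C$ by Proposition~\ref{necessary} and Theorem~\ref{main}. Now let
$a$ and $l$ be arbitrary, and take $m=a$. Whenever $p^\mu>a$, let $w=w'$ be the
word of length $\mu$ with $0.w=ap^{-\mu}$. The sequence \eqref{seq} is then
constant, with value $\lambda^{p^{-\mu}}$. These values are infinite in number,
so they cannot all be roots of one polynomial $\sum d_eX^{p^e}$ with $d_k=1$.
Hence $\Theta(x)\notin B$.
\end{proof}

The consequences for Lampert's question need only the last assertion of
Theorem~\ref{main}. For every $K$, the support of an element of $C$ has only
rational accumulation points and, as deduced in \cite{ked2}, has order type at
most $\omega^\omega$. The order types which actually occur for elements
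algebraic over $\QQ_p$ have been determined by Wang and Yuan \cite{wy}.

We note finally that the description of $W_n(\overline{K[[t]]})$ in
\cite[Theorem~2]{ked2}, which is an intermediate step there, is neither used
nor reproved here. Like \cite{ked2}, we describe only the completion $C$, and
give no test for membership in $\overline{W(K)}$ itself.

\begin{thebibliography}{99}

\bibitem{hahn}
H. Hahn, \"Uber die nichtarchimedischen Gr\"o\ss ensysteme,
\emph{Sitzungsber. Akad. Wiss. Wien} \textbf{116} (1907), 601--655.

\bibitem{ked1}
K. S. Kedlaya, The algebraic closure of the power series field in positive
characteristic, \emph{Proc. Amer. Math. Soc.} \textbf{129} (2001), 3461--3470.

\bibitem{ked2}
K. S. Kedlaya, Power series and $p$-adic algebraic closures,
\emph{J. Number Theory} \textbf{89} (2001), 324--339. Statements are numbered
here as in arXiv:math/9906030.

\bibitem{ked3}
K. S. Kedlaya, Finite automata and algebraic extensions of function fields,
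\emph{J. Th\'eor. Nombres Bordeaux} \textbf{18} (2006), 379--420.

\bibitem{ked4}
K. S. Kedlaya, On the algebraicity of generalized power series,
\emph{Beitr. Algebra Geom.} \textbf{58} (2017), 499--527; arXiv:1508.01836.

\bibitem{lampert}
D. Lampert, Algebraic $p$-adic expansions, \emph{J. Number Theory}
\textbf{23} (1986), 279--284.

\bibitem{lisinski}
V. Lisinski, Approximation and algebraicity in positive characteristic Hahn
fields, arXiv:2301.06177.

\bibitem{maclane}
S. Mac Lane, The universality of formal power series fields,
\emph{Bull. Amer. Math. Soc.} \textbf{45} (1939), 888--890.

\bibitem{poonen}
B. Poonen, Maximally complete fields, \emph{Enseign. Math.} (2) \textbf{39}
(1993), 87--106.

\bibitem{scholze}
P. Scholze, Perfectoid spaces, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}
\textbf{116} (2012), 245--313.

\bibitem{serre}
J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer,
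1979.

\bibitem{wy}
S. Wang and Y. Yuan, The order types of the supports of $p$-adic algebraic Hahn
series, arXiv:2610.13014.

\end{thebibliography}

\end{document}
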